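\documentclass[11pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\hel}{d_{\mathrm{H}}}

\title{Joint corner distributions of random plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the numbers of corners at different heights of a uniformly random plane partition in an $a\times b\times c$ box. For all values of the parameters, we find up to absolute constants the total variation distance between $k$ of these numbers and independent ones. We also show that the joint distribution of all $c$ levels is asymptotically that of independent beta-binomial variables conditioned on a sum. The proofs use shifted Schur functions and entropy.
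\end{abstract}

\maketitle

\section{Introduction}

Symmetric functions from $K$-theory give access to statistics of plane partitions which are hard to see otherwise. Using dual Grothendieck polynomials, Yeliussizov \cite{y} showed that the numbers of corners at different heights of a random boxed plane partition are exchangeable. He also proved that any fixed number of them become independent in three asymptotic regimes. Later work on these polynomials developed their connection with last passage percolation, see e.g. \cite{y2,ms}.

\vspace{0.5em}

Here we return to corners and describe their joint distribution for any number of levels and any proportions of the box. We find exactly how far asymptotic independence extends, and what replaces it when it fails.

\subsection{Corner distributions}
Let $\pi$ be a uniformly random plane partition with at most $a$ columns, at most $b$ rows, and entries at most $c$. For $\ell\in[1,c]$, let $\Gamma_\ell$ be the number of columns of $\pi$ containing $\ell$. This is the number of {\it left corners} of height $\ell$ in the corresponding lozenge tiling of a hexagon. It is also the $\ell$-th column sum of a uniformly random $b\times c$ matrix of nonnegative integers with last passage time at most $a$, see \cite{y}. Throughout the paper,
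$$
N=b+c,\qquad \rho=(a^b),\qquad \Gamma^{(k)}=(\Gamma_1,\ldots,\Gamma_k).
$$
Our starting point is the formula \cite[Theorem~5.1]{y}
\begin{equation}\label{pgf}
\E\, x_1^{\Gamma_1}\cdots x_c^{\Gamma_c}=\frac{s_\rho(x_1,\ldots,x_c,1^b)}{s_\rho(1^N)},
\end{equation}
where $s_\rho$ is the Schur polynomial. It implies (Lemma~\ref{marg}) that each $\Gamma_\ell$ has the {\it beta-binomial distribution}
$$
\beta(w)=\binom{w+b-1}{w}\binom{a-w+c-1}{a-w}\Big/\binom{a+N-1}{a},\qquad w\in[0,a],
$$
whose mean and variance are
$$
\mu=\frac{ab}{N},\qquad \sigma^2=\frac{abc\,(a+N)}{N^2(N+1)}.
$$
We put $v=\min(1,\sigma^2)$, and write $\beta^k$ for the $k$-fold product measure and $\beta^{*k}$ for the $k$-fold convolution. The symbols $\lesssim$, $\gtrsim$, $\asymp$, $O(\cdot)$ always involve {\it absolute} constants.

\subsection{Asymptotic independence}
The main limit theorem of \cite[Theorem~1.3]{y} gives weak convergence of $\Gamma^{(k)}$, for fixed $k$, to independent Poisson, negative binomial or (after rescaling) Gaussian variables. Our first result has no restrictions on the parameters.

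\begin{theorem}[Distance from independence]\label{A}
For all $a,b,c\ge1$ and $k\in[1,c]$ we have
$$
\tv\big(\Gamma^{(k)},\beta^k\big)\asymp\frac{k-1}{N}\,\min(1,k\sigma^2).
$$
In particular, along any sequence of boxes with $N\to\infty$, this distance tends to $0$ if and only if $k=o(N)$.
\end{theorem}

Together with the classical limits of $\beta$, this completes the list of regimes.

\begin{corollary}\label{regimes}
Let $N\to\infty$ and $b\le c$. We have convergence in distribution as follows.

(i) If $a,b\to\infty$ and $\mu\to t\in[0,\infty)$, then $\Gamma_\ell\to\mathrm{Poisson}(t)$.

(ii) If $a$ is fixed and $b/N\to q$, then $\Gamma_\ell\to\mathrm{Bin}(a,q)$.

(iii) If $b$ is fixed and $a/(a+c)\to q\in[0,1)$, then $\Gamma_\ell\to\mathrm{NB}(b,q)$.

(iv) If $b$ is fixed and $a/N\to\infty$, then $N\Gamma_\ell/a\to\mathrm{Gamma}(b)$.

(v) If $b\to\infty$ and $\mu\to\infty$, then $(\Gamma_\ell-\mu)/\sigma\to\mathcal N(0,1)$.

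\noindent Every sequence of such boxes has a subsequence in one of these regimes, and any $o(N)$ levels are asymptotically independent in total variation. For $b>c$ the same holds for $a-\Gamma_\ell$, with $b$ and $c$ interchanged in the conditions and limits.
\end{corollary}

Two degenerate cases of Theorem~\ref{A} are classical. For $a=1$ it compares sampling with and without replacement \cite{df80,ehm}. For $b=1$ it concerns a uniformly random composition, a case of the finite de Finetti theorems in \cite{df87}. For general boxes, the asymptotics of normalized Schur polynomials \cite{bp,gp} used in \cite{y} require a fixed number of variables.

\subsection{All levels at once}
Let $X_1,X_2,\ldots$ be independent with distribution $\beta$. For $k\le N$, let $Q_k$ be the distribution of $(X_1,\ldots,X_k)$ conditioned on
$$
X_1+\cdots+X_N=ab.
$$
Our second result says that this one linear constraint accounts for all the dependence between the levels.

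\begin{theorem}[Joint distribution, cf. Proposition~\ref{most} and Theorem~\ref{full}]\label{B}
For all $a,b,c\ge1$ and $k\in[1,c]$ we have
$$
\tv\big(\Gamma^{(k)},Q_k\big)\lesssim\min\left(N^{-1/15},\ \frac1{\sqrt{(N-k)\,v}}\right).
$$
\end{theorem}

Thus $Q_c$ approximates the whole vector $(\Gamma_1,\ldots,\Gamma_c)$ as soon as $b+c\to\infty$. In the Gaussian regime of \cite{y}, where $a,b,c$ are all of order $N$, the error is $O(N^{-1/2})$. Unlike in Theorem~\ref{A}, we do not claim that the rate is optimal. The exponent $1/15$ is only what our argument gives.

We also obtain the shape of the transition from independence to dependence. It agrees with the one found in \cite{df88} for conditioned samples from a fixed exponential family.

\begin{corollary}\label{profile}
If $Nv\to\infty$, $k\le c$ and $k/N\to\theta\in[0,1]$, then
$$
\tv\big(\Gamma^{(k)},\beta^k\big)\to\tv\big(\mathcal N(0,1-\theta),\mathcal N(0,1)\big).
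$$
\end{corollary}

Theorem~\ref{full} is in fact an approximate product formula for the {\it Kostka numbers} $K_{\rho\gamma}$, where $\gamma$ has $N$ parts. It complements the estimates on the exponential scale that are known for general shapes \cite{bgh}.

\subsection{Methods}
By \eqref{pgf}, the vector $\Gamma^{(c)}$ is distributed as a part of the weight of a random rectangular tableau. The key step is a bound on the information that two disjoint groups of letters carry about each other. This bound does not involve $a$, and involves $b$ and $c$ only through $N$. We get it from the binomial formula of Okounkov and Olshanski \cite{oo}, by the triangularity argument familiar from Gibbs samplers with polynomial eigenfunctions \cite{dks}. The Markov chain of shapes that appears is the chain of hexagon slices, which was described by Hahn polynomials in \cite{joh,gor}. We then sum the bounds by the chain rule, as in information-theoretic proofs of de Finetti theorems \cite{bgk}.

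This controls all but the last few letters. For those we use a different argument. An entropy count shows that the shape of a pair of letters, given their weights, knows almost nothing about the other weights. Two spectral gap estimates, for a slice sampler (cf. \cite{nrs}) and for pair resampling (by path coupling \cite{bd}), turn this into the required approximation.

\section{Weights of random tableaux}

We use standard facts on Schur polynomials \cite[Ch.~7]{sta} and on entropy \cite{ct}. We write $H$ for entropy, $I$ for mutual information, $D$ for relative entropy, and
$$
\hel(p,q)^2=\sum_x\big(\sqrt{p(x)}-\sqrt{q(x)}\big)^2,\qquad
\chi^2(X;Y)=\sum_{x,y}\frac{\PP(X=x,Y=y)^2}{\PP(X=x)\PP(Y=y)}-1.
$$
Recall that $\tv\le\hel\le\sqrt D$ and $I\le\log(1+\chi^2)\le\chi^2$, and that both $I$ and $\chi^2$ satisfy the data processing inequality.

Take a uniformly random semistandard tableau of shape $\rho$ with entries in $[1,N]$. There are $Z=s_\rho(1^N)$ such tableaux. Let $W_i$ be the number of entries equal to $i$, and let $\lambda^{(k)}$ be the shape formed by the entries at most $k$. Put $S_k=W_1+\cdots+W_k=|\lambda^{(k)}|$, and let $P_k$ be the distribution of $(W_1,\ldots,W_k)$.

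The vector $W=(W_1,\ldots,W_N)$ has generating function $s_\rho(x_1,\ldots,x_N)/Z$. Hence it is exchangeable, $S_N=ab$, and by \eqref{pgf} the distribution of $\Gamma^{(k)}$ is $P_k$ for $k\le c$.

The identity $(x_1\cdots x_N)^a s_{(a^b)}(x_1^{-1},\ldots,x_N^{-1})=s_{(a^c)}(x_1,\ldots,x_N)$ shows that replacing each $W_i$ by $a-W_i$ interchanges $b$ and $c$. The same is true for $\beta$ and $Q_k$, while $N$ and $\sigma$ do not change. So {\it from now on we assume $b\le c$}. This reduction preserves the condition $k\le c$.

\begin{lemma}\label{marg}
Each $W_i$ has distribution $\beta$. Moreover,
\begin{equation}\label{var}
\operatorname{Cov}(W_1,W_2)=-\frac{\sigma^2}{N-1},\qquad \Var S_k=\frac{k(N-k)}{N-1}\,\sigma^2,
\end{equation}
and for $N\ge3$
\begin{equation}\label{third}
\E(S_k-k\mu)^3=\frac{k(N-k)(N-2k)}{(N-1)(N-2)}\,\E(W_1-\mu)^3.
\end{equation}
\end{lemma}

\begin{proof}
We have $W_N=w$ if and only if $\lambda^{(N-1)}=(a^{b-1},a-w)$. By Weyl's dimension formula, the number of such tableaux is proportional to $\prod_{i=1}^{b-1}(w+i)\prod_{j=1}^{c-1}(a-w+j)$, and so to $\beta(w)$. The other formulas follow from exchangeability and $\sum_i(W_i-\mu)=0$.
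\end{proof}

The product in this proof also shows that $\beta$ is log-concave.

We will need shapes attached to several groups of letters simultaneously.

\begin{definition}[Block variables]\label{blocks}
Let $B_1,\ldots,B_n$ be a set partition of $[1,N]$ into {\it blocks}. Define random partitions $\nu^1,\ldots,\nu^n$, jointly with $W$, by giving the outcome $(\nu^1,\ldots,\nu^n,\gamma)$ the probability
$$
\frac1Z\,\langle s_\rho,\,s_{\nu^1}\cdots s_{\nu^n}\rangle\prod_{j=1}^nK_{\nu^j,\gamma_{B_j}},
$$
where $\gamma_B$ is the restriction of $\gamma$ to $B$. Put $Y_j=(\nu^j,W_{B_j})$.
\end{definition}

Summation over the $\nu^j$ gives $K_{\rho\gamma}/Z$, as it should. If $B_j=\{i\}$, then $Y_j$ can be identified with $W_i$. For $k,l\ge1$ with $k+l<N$, put
$$
\chi^2(k,l)=\chi^2\big(\lambda^{(k)};\lambda^{(N-l)}\big).
$$

\begin{lemma}\label{dp}
Suppose that $B_1,\ldots,B_j$ have total size $k$, that $|B_{j+1}|=l$, and that $k+l<N$. Then $\chi^2\big((Y_1,\ldots,Y_j);Y_{j+1}\big)\le\chi^2(k,l)$.
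\end{lemma}

\begin{proof}
The formula in Definition~\ref{blocks} does not depend on the order of the blocks or on the names of the letters. So we may assume that the blocks are consecutive intervals, with $B_1,\ldots,B_j$ coming first and $B_{j+1}$ last.

We can now sample as follows. First choose the shapes $\lambda^{(i)}$ at the ends of the intervals. Then, independently for each block $B$ lying between shapes $\lambda^-\subset\lambda^+$, choose $(\nu,\gamma_B)$ with probability
$$
\langle s_{\lambda^+},s_{\lambda^-}s_\nu\rangle\,K_{\nu,\gamma_B}\big/s_{\lambda^+/\lambda^-}(1^{|B|}).
$$
The denominators cancel against the probability of the chain of shapes, so this gives the right distribution. Hence $(Y_1,\ldots,Y_j)$, $\lambda^{(k)}$, $\lambda^{(N-l)}$, $Y_{j+1}$ form a Markov chain, and data processing applies.
\end{proof}

\section{Shifted Schur functions}

For a partition $\kappa$, put $(x)_\kappa=\prod_{(i,j)\in\kappa}(x+j-i)$. In particular, $(x)_j=x(x+1)\cdots(x+j-1)$. We need the following properties of the {\it shifted Schur functions} $s^*_\kappa$.

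\begin{lemma}[\cite{oo}]\label{shifted}
The polynomials $s^*_\kappa(x_1,\ldots,x_n)$ with $\ell(\kappa)\le n$ form a basis of the polynomials symmetric in $x_1-1,\ldots,x_n-n$. The top degree component of $s^*_\kappa$ is $s_\kappa$. The value $s^*_\kappa(\lambda)$ at a partition does not depend on trailing zeros, and vanishes unless $\kappa\subset\lambda$. For $\ell(\lambda)\le n$,
\begin{equation}\label{binom}
\frac{s_\lambda(1+x_1,\ldots,1+x_n)}{s_\lambda(1^n)}=\sum_{\ell(\kappa)\le n}\frac{s^*_\kappa(\lambda)\,s_\kappa(x_1,\ldots,x_n)}{(n)_\kappa}.
\end{equation}
\end{lemma}

For $k\le n$, let $q_\kappa(k,n)=(k)_\kappa/(n)_\kappa$ if $\ell(\kappa)\le k$, and $q_\kappa(k,n)=0$ otherwise. Note that $0\le q_\kappa\le1$.

\begin{proposition}[Information between two shapes]\label{chi}
For $k,l\ge1$ with $k+l<N$ we have
$$
\chi^2(k,l)\le\sum_{\kappa\ne\varnothing}q_\kappa(k,N-l)\,q_\kappa(l,N-k).
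$$
\end{proposition}

\begin{proof}
Let $n=N-l$. Set $x_{k+1}=\cdots=x_n=0$ in \eqref{binom}, apply the branching rule to the left side, and compare the coefficients of $s_\kappa(x_1,\ldots,x_k)$. This gives the coherence relation of \cite{oo},
\begin{equation}\label{down}
\E\big[s^*_\kappa(\lambda^{(k)})\,\big|\,\lambda^{(n)}\big]=q_\kappa(k,n)\,s^*_\kappa(\lambda^{(n)}).
\end{equation}
For $\ell(\kappa)>k$ both sides are zero.

View all shapes as vectors of length $b$, and put $\bar s^*_\kappa(x)=s^*_\kappa(a-x_b,\ldots,a-x_1)$. Rotating the tableau by $180^\circ$ and replacing each entry $i$ by $N+1-i$ preserves the uniform measure. Hence \eqref{down} also gives
\begin{equation}\label{up}
\E\big[\bar s^*_\kappa(\lambda^{(n)})\,\big|\,\lambda^{(k)}\big]=q_\kappa(l,N-k)\,\bar s^*_\kappa(\lambda^{(k)}).
\end{equation}

Let $\mathcal A$ be the space of polynomials of degree at most $d$ that are symmetric in $x_1-1,\ldots,x_b-b$. It has the two bases $s^*_\kappa$ and $\bar s^*_\kappa$, where $|\kappa|\le d$ and $\ell(\kappa)\le b$. They are related by $\bar s^*_\kappa=(-1)^{|\kappa|}s^*_\kappa+\text{lower degree terms}$. Define operators on $\mathcal A$ by
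$$
Us^*_\kappa=q_\kappa(k,n)\,s^*_\kappa,\qquad V\bar s^*_\kappa=q_\kappa(l,N-k)\,\bar s^*_\kappa.
$$
Then $VU$ is triangular in the basis $s^*_\kappa$, with diagonal entries $q_\kappa(k,n)q_\kappa(l,N-k)\ge0$.

Now consider the operator $Tf=\E[\,\E[f(\lambda^{(k)})|\lambda^{(n)}]\,|\,\lambda^{(k)}]$ on functions on the support of $\lambda^{(k)}$. Its trace is $1+\chi^2(k,l)$. The polynomials in $\mathcal A$ separate partitions when $d$ is large, so restriction from $\mathcal A$ to this support is surjective for large $d$. By \eqref{down} and \eqref{up}, restriction intertwines $VU$ with $T$. So the eigenvalues of $T$ form a sub-multiset of the diagonal entries of $VU$. The entry for $\kappa=\varnothing$ is $1$, and the claim follows.
\end{proof}

\begin{corollary}\label{chib}
Let $g=N-k$.

(i) If $g\ge3$, then
$$
\chi^2(k,1)\le\frac{k}{(N-1)(g-2)}\qquad\text{and}\qquad\chi^2(k,1)\le\frac{k}{(N-1)g}+\frac6{g^2}.
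$$

(ii) If $g=2$, then $\chi^2(k,1)\le N-2$.

(iii) If $N\ge8$ and $k\le N/2$, then $\chi^2(k,2)\lesssim1/N$.
\end{corollary}

\begin{proof}
We use Gauss's sum $\sum_{j\ge0}(x)_j/(g)_j=(g-1)/(g-x-1)$, valid for $g>x+1$. For $l=1$ only the partitions $\kappa=(j)$ contribute, with the terms
$$
\frac{(k)_j}{(N-1)_j}\cdot\frac{j!}{(g)_j}\le\frac k{N-1}\cdot\frac{j!}{(g)_j},\qquad j\ge1.
$$
For $g\ge3$ we have $\sum_{j\ge1}j!/(g)_j=\frac1{g-2}$ and $\sum_{j\ge2}j!/(g)_j=\frac{2}{g(g-2)}\le\frac6{g^2}$, which gives (i). For $g=2$ the $j$-th term is $\frac{N-2}{(N-2+j)(j+1)}\le\frac{N-2}{j(j+1)}$, which gives (ii). Finally,
$$
1+\chi^2(k,2)\le\sum_\kappa q_\kappa(2,g)\le\sum_{i,j\ge0}\frac{(2)_i}{(g)_i}\,\frac{(1)_j}{(g-1)_j}=\frac{(g-1)(g-2)}{(g-3)^2},
$$
which gives (iii).
\end{proof}

\section{The beta-binomial distribution}

We collect estimates for $\beta$ that are uniform in the parameters. Recall that $\beta$ is the mixture of $\mathrm{Bin}(a,U)$ with $U\sim\mathrm{Beta}(b,c)$. In particular,
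\begin{equation}\label{fact}
\E\,W_1(W_1-1)\cdots(W_1-j+1)=a(a-1)\cdots(a-j+1)\frac{(b)_j}{(N)_j}\le j!\,\mu^j.
\end{equation}
Since $\sigma^2=\mu\cdot\frac cN\cdot\frac{a+N}{N+1}$ and $b\le c$, we also have
\begin{equation}\label{ms}
\mu\le2\sigma^2,\qquad\text{and}\qquad\sigma^2\le2\mu\ \text{ if }\mu\le1.
\end{equation}

\begin{lemma}[Moments]\label{mom}
(i) For $2\le p\le8$ we have $\E|W_1-\mu|^p\lesssim\sigma^p+\sigma^2$.

(ii) If $n\le N$ and $nv\ge1$, then $\E(S_n-n\mu)^8\lesssim(n\sigma^2)^4$. The same bound holds with $X_1+\cdots+X_n$ in place of $S_n$.
\end{lemma}

\begin{proof}
(i) Write $X_1-\mu=(X_1-aU)+(aU-\mu)$. By Rosenthal's inequality and $\E(aU)^4\le24\mu^4$, the $p$-th absolute moment of the first term is $O(\mu^{p/2}+\mu)$. The second term has a log-concave density and variance at most $\sigma^2$, so its $p$-th absolute moment is $O(\sigma^p)$. Now use \eqref{ms}.

(ii) For independent variables this follows from (i) and Rosenthal's inequality. Given the multiset of values of $W$, the sum $S_n$ is a sum sampled without replacement from a population of mean $\mu$. Sampling with replacement can only increase the expectation of a convex function of the sum \cite[Theorem~4]{hoe}. So Rosenthal's inequality gives
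$$
\E(S_n-n\mu)^8\lesssim n^4\,\E M^4+n\,\E(W_1-\mu)^8,\qquad M=\frac1N\sum_i(W_i-\mu)^2.
$$
The last term is $O((n\sigma^2)^4)$ by (i), and it remains to check that $\E M^4\lesssim\sigma^8$. For $\sigma\ge1$ this follows from (i) and Jensen's inequality. For $\sigma<1$ we have $\mu\le2$ and $M\le\mu\sum_i\frac{W_i}{ab}W_i$. Jensen's inequality with the weights $W_i/(ab)$, followed by \eqref{fact}, gives $\E M^4\le\mu^3\,\E W_1^5\lesssim\mu^4\lesssim\sigma^8$.
\end{proof}

\begin{lemma}[Local limit]\label{llt}
For $n\ge4$ and all integers $s$ we have
\begin{equation}\label{peak}
\beta^{*n}(s)\le\frac{1+O(1/(nv))}{\sqrt{2\pi n\sigma^2}}.
\end{equation}
If $nv\to\infty$, then $\beta^{*n}$ is asymptotically normal, and uniformly in $s$
$$
\sqrt{2\pi n\sigma^2}\,\beta^{*n}(s)=e^{-(s-n\mu)^2/(2n\sigma^2)}+o(1).
$$
\end{lemma}

\begin{proof}
Let $\phi$ be the characteristic function of $\beta$, so that $|\phi(t)|^2=\E\cos t(X_1-X_2)$. We first show that
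\begin{equation}\label{cf}
1-|\phi(t)|^2\gtrsim\min(1,\sigma^2t^2),\qquad|t|\le\pi.
\end{equation}
The variable $X_1-X_2$ is symmetric and log-concave. Hence it is uniform on the integers of $[-J,J]$ for some random integer $J\ge0$, and we have $\E J^2\asymp\sigma^2$ and $\E J^4\lesssim\sigma^4+\sigma^2$. The average of $1-\cos(it)$ over $|i|\le J$ is $\gtrsim\min(1,A)$, where $A=J^2t^2$. By the Cauchy--Schwarz inequality,
$$
\E\min(1,A)\ge\frac{(\E A)^2}{\E A+\E A^2}\gtrsim\frac{\sigma^2t^2}{1+\sigma^2t^2},
$$
which proves \eqref{cf}.

Let $t_0=\delta/\max(1,\sigma)$ for a small absolute constant $\delta>0$. Taylor's formula and Lemma~\ref{mom} give $|\phi(t)|^2\le1-\sigma^2t^2+O((\sigma^4+\sigma^2)t^4)$. Hence for $|t|\le t_0$
$$
|\phi(t)|^n\le e^{-n\sigma^2t^2/2}+O\big(n(\sigma^4+\sigma^2)t^4e^{-n\sigma^2t^2/4}\big).
$$
So this range contributes at most the right side of \eqref{peak} to $\frac1{2\pi}\int_{-\pi}^\pi|\phi|^n$.

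For $t_0\le|t|\le\pi$, the bound \eqref{cf} gives $|\phi(t)|^{n-2}\le e^{-\delta'nv}$ with an absolute constant $\delta'>0$. A log-concave distribution on $\mathbb Z$ satisfies $\max\beta\le2/\sqrt{1+4\sigma^2}$, see \cite{bmm}. By Parseval's identity, $\int_{-\pi}^{\pi}|\phi|^2\lesssim1/\max(1,\sigma)$. So this range contributes $O\big((n\sigma^2)^{-1/2}\sqrt{nv}\,e^{-\delta'nv}\big)$, and \eqref{peak} follows by Fourier inversion.

By Lemma~\ref{mom}, the Lyapunov ratio $\E|X_1-\mu|^3/(\sigma^3\sqrt n)$ is $O((nv)^{-1/2})$. This gives the central limit theorem. The local form follows from Fourier inversion and dominated convergence, using the two bounds on $|\phi|^n$ above.
\end{proof}

\section{Asymptotic independence}

We first apply Lemma~\ref{dp} with one-letter blocks. By the chain rule and Corollary~\ref{chib}\,(i), for $2\le k\le N/2$ we have
\begin{equation}\label{KL}
D(P_k\|\beta^k)=\sum_{i=1}^{k-1}I(W_{i+1};W_1,\ldots,W_i)\le\sum_{i=1}^{k-1}\chi^2(i,1)\le\frac{k(k-1)}{2(N-1)(N-k-1)}.
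\end{equation}
Since $\hel\le\sqrt2$ always holds, it follows that for all $k\le N$
\begin{equation}\label{H}
\tv(P_k,\beta^k)\le\hel(P_k,\beta^k)\lesssim\frac{k-1}N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
We may assume $k\ge2$. Note that $N\sigma^2\ge ab/2\ge1/2$, so the last assertion follows from the first.

{\it Upper bound.} In view of \eqref{H}, it is enough to show that $\tv(P_k,\beta^k)\lesssim k^2\sigma^2/N$. This is trivial for $k>N/2$, so let $k\le N/2$. For $i<k$ put $\Delta_i(y,w)=P_{i+1}(y,w)-P_i(y)\beta(w)$. This matrix has zero row and column sums. Hence, by the Cauchy--Schwarz inequality,
$$
\sum_{y,w}|\Delta_i|\le4\sum_{y\ne0,\,w\ne0}|\Delta_i|\le4\sqrt{\chi^2(i,1)\,\PP(S_i\ne0)\,\PP(W_1\ne0)}\lesssim\frac{i\mu}N.
$$
Here we used $\chi^2(i,1)\lesssim i/N^2$ and Markov's inequality. Summing over $i<k$ and using \eqref{ms} gives the bound.

{\it Lower bound for $k\sigma^2\ge1$.} Let $f(\gamma)=(\gamma_1+\cdots+\gamma_k-k\mu)^2/(k\sigma^2)$ and $\Delta=|P_k-\beta^k|$. By \eqref{var}, the expectations of $f$ under $\beta^k$ and $P_k$ differ by $(k-1)/(N-1)$. Therefore
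$$
\Big(\frac{k-1}{N-1}\Big)^2\le\Big(\sum f\Delta\Big)^2\le2\,\tv(P_k,\beta^k)\sum f^2\Delta.
$$
On the other hand, Lemma~\ref{mom}\,(ii) and \eqref{H} give
$$
\sum f^2\Delta\le\hel(P_k,\beta^k)\Big(2\sum f^4\,(P_k+\beta^k)\Big)^{1/2}\lesssim\frac{k-1}N.
$$
Hence $\tv(P_k,\beta^k)\gtrsim(k-1)/N$.

{\it Lower bound for $k\sigma^2<1$.} Here $k\mu\le2$, so that $\mu\le1$ and $a\le N$. We compare the probabilities of the zero vector. We have
$$
\beta(0)=\prod_{j=0}^{a-1}\frac{c+j}{N+j}\ge e^{-ab/c}\ge e^{-2\mu},
$$
and hence $\beta(0)^k\ge e^{-4}$. Next, $P_k(0)=s_\rho(1^{N-k})/s_\rho(1^N)$ telescopes into the product of the values $\beta(0)$ for the boxes $(a,b,c-i)$, $0\le i<k$. Thus
$$
\frac{P_k(0)}{\beta(0)^k}=\prod_{i=0}^{k-1}\prod_{j=0}^{a-1}\Big(1-\frac{ib}{(N+j-i)(c+j)}\Big)\le\exp\Big(-\frac{k(k-1)\mu}{8N}\Big).
$$
Since $k(k-1)\mu/N\le2$, we get $\beta(0)^k-P_k(0)\gtrsim k(k-1)\mu/N$. By \eqref{ms} this is the required bound.
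\end{proof}

\begin{proof}[Proof of Corollary~\ref{regimes}]
Independence follows from Theorem~\ref{A} and exchangeability. Cases (i)--(iv) follow from \eqref{fact} by the method of moments. In case (v), write $X_1-\mu=(X_1-aU)+(aU-\mu)$. Since $b,c\to\infty$, the variable $U$ is asymptotically normal, and $aU(1-U)/(abc/N^2)\to1$ in probability. As $abc/N^2\to\infty$, the first term is asymptotically normal given $U$, with variance $abc/N^2$. So the two normalized terms converge jointly to independent normal variables, and their variances add up to $\sigma^2$.

The regimes are exhaustive because, along a subsequence, each of $a$ and $b$ is constant or tends to infinity, and the ratios involved converge in $[0,\infty]$.
\end{proof}

\section{The conditioned product measure}

To compare $P_k$ with $Q_k$, we need a version of \eqref{KL} with the exact leading term.

\begin{lemma}\label{sharp}
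Let $k\ge1$, $m=N-k\ge2$ and $mv\ge1$. Then
$$
D(P_k\|\beta^k)\le\frac12\Big(\log\frac Nm-\frac kN\Big)+O\Big(\frac1{mv}\Big).
$$
\end{lemma}

\begin{proof}
Fix $1\le i<k$, and put $g=N-i\ge3$ and $t=\frac{i}{(N-1)g}$. By exchangeability and the Markov property, $I(W_{i+1};W_1,\ldots,W_i)\le I(W_N;\lambda^{(i)})$.

Let $\E_0$ denote expectation under the product of the distributions of $W_N$ and $\lambda^{(i)}$. Write the density of their joint distribution with respect to this product as $1+L+R$, where
$$
L=-\frac{(W_N-\mu)(S_i-i\mu)}{g\sigma^2}.
$$
By \eqref{var}, both $\E_0L^2$ and $\E_0L(L+R)=\E L$ are equal to $t$. Since $W_N$ and $\lambda^{(N-1)}$ determine each other, $\E_0(L+R)^2=\chi^2(i,1)$. So Corollary~\ref{chib}\,(i) gives
$$
\E_0R^2=\chi^2(i,1)-t\le6/g^2.
$$
Also, $S_i-i\mu$ is distributed as $g\mu-S_g$. By \eqref{third} and Lemma~\ref{mom},
$$
|\E_0L^3|\lesssim\frac{g(\sigma^3+\sigma^2)^2}{g^3\sigma^6}\lesssim\frac1{g^2v},\qquad
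\E_0L^4\lesssim\frac{(\sigma^4+\sigma^2)(g\sigma^2)^2}{g^4\sigma^8}\lesssim\frac1{g^2v}.
$$
For $x=L+R\ge-1$ we have the pointwise bound
$$
(1+x)\log(1+x)-x\le\frac{x^2}2-\frac{L^3}6+O(L^4+R^2).
$$
Indeed, if $|L|,|R|\le1$, this follows from Taylor's formula and $2L^2|R|\le L^4+R^2$. Otherwise $L^4+R^2\ge1$, and it is enough to note that the left side is at most $x^2$.

Taking expectations, we get $I(W_N;\lambda^{(i)})\le t/2+O(1/(g^2v))$. It remains to sum over $i<k$ and to use
$$
\sum_{i=1}^{k-1}\frac{i}{(N-1)(N-i)}\le\frac1{N-1}\int_0^k\frac{x\,dx}{N-x}\le\log\frac Nm-\frac kN+\frac2m.\qedhere
$$
\end{proof}

\begin{proposition}\label{most}
If $2\le m\le N/2$ and $mv\ge1$, then
$$
D(P_{N-m}\|Q_{N-m})\lesssim\frac1{mv}.
$$
Consequently, $\tv(P_k,Q_k)\lesssim((N-k)v)^{-1/2}$ for all $k<N$.
\end{proposition}

\begin{proof}
Let $k=N-m$. By definition,
\begin{equation}\label{Qk}
Q_k(\gamma)=\beta^k(\gamma)\,\frac{\beta^{*m}(ab-|\gamma|)}{\beta^{*N}(ab)}.
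\end{equation}
Since $ab-S_k$ is distributed as $S_m$, data processing gives
\begin{align*}
D(P_k\|Q_k)&=D(P_k\|\beta^k)-\E\log\beta^{*m}(S_m)+\log\beta^{*N}(ab)\\
&\le D(P_k\|\beta^k)+D(P_m\|\beta^m)+H(S_m)+\log\beta^{*N}(ab).
\end{align*}
We bound the first two terms by Lemma~\ref{sharp} and the last one by \eqref{peak}. For the third we use \eqref{var} and the inequality $H(S)\le\frac12\log\big(2\pi e(\Var S+\frac1{12})\big)$, valid for any integer-valued $S$. Up to an error $O(1/(mv))$, twice the sum of these four bounds is
$$
\Big(\log\frac Nm-\frac kN\Big)+\Big(\log\frac Nk-\frac mN\Big)+\log\frac{2\pi e\,mk\sigma^2}N-\log(2\pi N\sigma^2)=0.
$$

For the second statement we may assume that $(N-k)v$ is large. Take $m=\min(N-k,\lfloor N/2\rfloor)$, and note that passing to marginals does not increase $\tv$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{profile}]
Let $0<\theta<1$. By Proposition~\ref{most} we may replace $P_k$ by $Q_k$. Put $\xi=(|\gamma|-k\mu)/(\sigma\sqrt k)$. By \eqref{Qk} and Lemma~\ref{llt}, uniformly in $\gamma$,
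$$
\frac{Q_k(\gamma)}{\beta^k(\gamma)}=\frac1{\sqrt{1-\theta}}\exp\Big(-\frac{\theta\xi^2}{2(1-\theta)}\Big)+o(1).
$$
The main term is the density of $\mathcal N(0,1-\theta)$ with respect to $\mathcal N(0,1)$, evaluated at $\xi$. Under $\beta^k$ the variable $\xi$ is asymptotically standard normal. Since $\tv(Q_k,\beta^k)$ is the $\beta^k$-expectation of $(1-Q_k/\beta^k)_+$, the claim follows. The cases $\theta=0,1$ follow by monotonicity in $k$.
\end{proof}

\section{Joint distribution of all levels}

Proposition~\ref{most} leaves out $m$ letters and needs $mv$ to be large. It says nothing about $\Gamma^{(c)}$ when, for instance, $b$ is bounded. In this section we treat the full weight. Put $P=P_N$ and $Q=Q_N$.

\begin{theorem}\label{full}
For all $a,b,c\ge1$ we have $\tv(P,Q)\lesssim N^{-1/15}$. That is,
$$
\sum_{\gamma\in[0,a]^N,\ |\gamma|=ab}\left|\frac{K_{\rho\gamma}}{s_\rho(1^N)}-\frac{\beta(\gamma_1)\cdots\beta(\gamma_N)}{\beta^{*N}(ab)}\right|\lesssim N^{-1/15}.
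$$
\end{theorem}

Theorem~\ref{B} follows from this and Proposition~\ref{most}. Below we assume that $N$ is large, and in particular that $c\ge2$.

\subsection{Two letters}
Let $\nu=\lambda^{(2)}$ and $\eta=(W_3,\ldots,W_N)$. The pair $(W_1,W_2)$ is independent of $\eta$ given $\nu$. We show that, approximately, $\nu$ is also independent of $\eta$ given $(W_1,W_2)$.

\begin{lemma}\label{count}
We have $\mathcal I:=I(\nu;\eta\mid W_1,W_2)\lesssim(\log N)/N$.
\end{lemma}

\begin{proof}
Let $r=\lfloor N/4\rfloor$. In Definition~\ref{blocks}, take the blocks $B_j=\{2j-1,2j\}$ for $j\le r$, and singletons for the other letters. Then $(\nu^1,W)$ is distributed as $(\nu,W)$. By symmetry, $\mathcal I=H(\nu^j|W_{B_j})-H(\nu^j|W)$ for each $j\le r$. Subadditivity of entropy gives
\begin{align*}
r\mathcal I&\le\sum_{j\le r}H(\nu^j|W_{B_j})-H(\nu^1,\ldots,\nu^r|W)\\
&=\sum_{j\le r}H(Y_j)-\sum_{j\le r}H(W_{B_j})+H(W)-H(\nu^1,\ldots,\nu^r,W).
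\end{align*}
The weight $W_N$ is determined by the other weights. Hence $H(W)\le\sum_{j\le r}H(W_{B_j})+\sum_{2r<i<N}H(W_i)$, and therefore
$$
r\mathcal I\le\sum_{j\le r}H(Y_j)+\sum_{2r<i<N}H(W_i)-H(Y_1,\ldots,Y_r,W_{2r+1},\ldots,W_{N-1}).
$$
By the chain rule, the right side is the sum of the mutual informations between each listed variable and its predecessors. Lemma~\ref{dp} and Corollary~\ref{chib} bound this sum by
$$
\sum_{j=1}^{r-1}\chi^2(2j,2)+\sum_{i=2r}^{N-3}\chi^2(i,1)+\log\big(1+\chi^2(N-2,1)\big)\lesssim\log N.\qedhere
$$
\end{proof}

Let $p_s$ be the distribution of $(\nu,W_1,W_2)$ conditioned on $S_2=s$. Put $x=|W_1-W_2|$ and $y=\nu_1-\nu_2$. Given $s$, the variable $y$ determines $\nu$. The next lemma is a discrete version of the contraction property of the slice sampler \cite{nrs}.

\begin{lemma}\label{slice}
Under $p_s$, any functions $f(x)$ and $h(y)$ satisfy
$$
\E\big(f(x)-h(y)\big)^2\ge\tfrac13\Var f(x).
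$$
\end{lemma}

\begin{proof}
For $b=1$ the variable $y$ is constant and there is nothing to prove. Let $b\ge2$. The variables $y$ and $z=W_1-W_2$ have the parity of $s$. Their joint distribution is proportional to $\omega(y)$ on the set $|z|\le y\le\min(s,2a-s)$, where
$$
\omega(y)=s_{\rho/\nu}(1^{N-2})=s_{(a^{b-2},\,a-\nu_2,\,a-\nu_1)}(1^{N-2}).
$$
By Weyl's formula, $\omega$ is a product of positive affine functions of $y$. So it is log-concave.

Given $y$, the variable $z$ is uniform on $\{-y,-y+2,\ldots,y\}$. Thus $x$ is stochastically increasing in $y$. Its mean is $\frac12(y+1)$ for odd $y$, and $\frac12(y+1-\frac1{y+1})$ for even $y$. So the mean grows by at most $4/3$ when $y$ grows by $2$. By monotone coupling, the map $f\mapsto\E[f(x)|y]$ multiplies Lipschitz constants by at most $2/3$.

Given $x$, the variable $y$ has the weights $\omega$ restricted to $y\ge x$. So $y$ is stochastically increasing in $x$, while $y-x$ is stochastically decreasing by log-concavity. Hence the map $h\mapsto\E[h(y)|x]$ does not increase Lipschitz constants.

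The composition of these two maps is self-adjoint, and its eigenvalues on nonconstant eigenfunctions are at most $2/3$. Therefore $\Var\E[f|y]\le\frac23\Var f$, and $\E(f-h)^2\ge\E\Var(f|y)\ge\frac13\Var f$.
\end{proof}

Let $F=\sqrt{P/Q}$, viewed as an element of $L^2(Q)$. For $B\subset[1,N]$, let $\E_B$ be the conditional expectation under $Q$ given the coordinates outside $B$.

\begin{proposition}\label{pair}
For all $i\ne j$ we have $\|F-\E_{\{i,j\}}F\|^2\lesssim(\log N)/N$.
\end{proposition}

\begin{proof}
By symmetry, let $\{i,j\}=\{1,2\}$. Fix a value of $\eta$, which determines $s=S_2$. The conditional distribution of $(\nu,W_1,W_2)$ given $\eta$ has a density $u$ with respect to $p_s$, and $u$ depends only on $y$. The density of its $(W_1,W_2)$-marginal is $\bar u=\E_{p_s}[u|W_1,W_2]$, which depends only on $x$. Both $u$ and $\bar u$ are probability densities with respect to $p_s$. Hence, averaging over $\eta$ under $P$ and using Lemma~\ref{slice},
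$$
\mathcal I=\E_\eta\,\E_{p_s}\Big[u\log\frac u{\bar u}\Big]\ge\E_\eta\,\E_{p_s}\big(\sqrt u-\sqrt{\bar u}\big)^2\ge\frac13\,\E_\eta\Var_{p_s}\sqrt{\bar u}\ge\frac16\,\E_\eta\,\E_{p_s}\big(\sqrt{\bar u}-1\big)^2.
$$
The last step holds because $1-\E_{p_s}\sqrt{\bar u}\le1-(\E_{p_s}\sqrt{\bar u})^2$. In other words,
$$
\E_\eta\,\hel\big(P(\cdot|\eta),P_2(\cdot|s)\big)^2\le6\,\mathcal I.
$$
We also have $Q(\cdot|\eta)=\beta^2(\cdot|s)$. By the chain rule and \eqref{KL},
$$
\E_\eta\,\hel\big(P_2(\cdot|s),\beta^2(\cdot|s)\big)^2\le D(P_2\|\beta^2)\lesssim N^{-2}.
$$
Since $\E_{\{1,2\}}$ is an orthogonal projection,
$$
\|F-\E_{\{1,2\}}F\|^2\le\big\|F-(\E_{\{1,2\}}F^2)^{1/2}\big\|^2=\E_\eta\,\hel\big(P(\cdot|\eta),Q(\cdot|\eta)\big)^2.
$$
The claim now follows from the triangle inequality and Lemma~\ref{count}.
\end{proof}

\subsection{Several letters}
The following inequality is a standard application of path coupling \cite{bd}.

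\begin{lemma}\label{gap}
For every $f\in L^2(Q)$ and every $B\subset[1,N]$ with $|B|\ge2$ we have
$$
\|f-\E_Bf\|^2\le\sum_{\{i,j\}\subset B}\|f-\E_{\{i,j\}}f\|^2.
$$
\end{lemma}

\begin{proof}
Fix the coordinates outside $B$, and let $m=|B|$. Call two configurations adjacent if they differ by $e_i-e_j$ with distinct $i,j\in B$. The resulting graph is connected. Let $\Lip f$ be the largest increment of $f$ along an edge.

Let $\xi_t$ be distributed as $X_1$ given $X_1+X_2=t$. By log-concavity, $\beta(t+1-w)/\beta(t-w)$ is nondecreasing in $w$, so $\xi_{t+1}$ stochastically dominates $\xi_t$. By symmetry, $t+1-\xi_{t+1}$ dominates $t-\xi_t$. Hence $\xi_{t+1}-\xi_t\in\{0,1\}$ under the quantile coupling.

It follows that when a pair of coordinates is resampled in two adjacent configurations, the results can be coupled so that they stay adjacent or become equal. For the pair on which the configurations differ, the results can be made equal. So the average $T$ of the $\binom m2$ projections $\E_{\{i,j\}}$ satisfies $\Lip Tf\le\big(1-\binom m2^{-1}\big)\Lip f$. Thus the self-adjoint operator $T$ has spectral gap at least $\binom m2^{-1}$, which is the stated inequality.
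\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}]
Let $B$ consist of the last $m$ letters. We prove two bounds, and then choose between them according to the size of $\mu$.

For the first bound, put $G=(\E_BF^2)^{1/2}$. Then $\|G-1\|=\hel(P_{N-m},Q_{N-m})$. Since $G\ge\E_BF\ge0$,
$$
\|F-G\|^2=2\,\E_Q[G^2-G\,\E_BF]\le2\,\E_Q[G^2-(\E_BF)^2]=2\|F-\E_BF\|^2.
$$
We have $\tv(P,Q)\le\|F-1\|$. So Proposition~\ref{most}, Proposition~\ref{pair} and Lemma~\ref{gap} give, for $2\le m\le N/2$ and $mv\ge1$,
\begin{equation}\label{dense}
\tv(P,Q)^2\lesssim\frac{m^2\log N}N+\frac1{mv}.
\end{equation}

For the second bound, let $\mathcal B$ be the event that some coordinate in $B$ is at least $2$. By \eqref{fact}, $P(\mathcal B)\le m\mu^2$. The same holds for $Q$. Indeed, $Q_1/\beta$ is log-concave by \eqref{Qk}, so the set where $Q_1>\beta$ is an interval. As $Q_1$ and $\beta$ both have mean $\mu$, it follows that $Q_1$ is dominated by $\beta$ in the convex order. In particular, $\sum_ww(w-1)Q_1(w)\le2\mu^2$.

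Given the coordinates outside $B$, exchangeability shows that both $P$ and $Q$ are constant on the vectors of zeros and ones with the prescribed sum. So the distance between the two conditional distributions is at most the sum of the two conditional probabilities of $\mathcal B$. Averaging under $P$, we obtain
\begin{equation}\label{sparse}
\tv(P,Q)\le2\,\tv(P_{N-m},Q_{N-m})+2m\mu^2.
\end{equation}
For $m=N$ the first term is absent.

By \eqref{ms} we have $v\ge\min(1,\mu)/2$. There are three cases.
\begin{itemize}
\item If $\mu\ge N^{-2/7}$, then \eqref{dense} with $m=\lceil N^{3/7}\rceil$ gives $\tv(P,Q)\lesssim N^{-1/14}\sqrt{\log N}$.
\item If $N^{-4/7}\le\mu<N^{-2/7}$, then \eqref{sparse} and Proposition~\ref{most} with $m=\lceil N^{1/7}/\mu\rceil$ give $\tv(P,Q)\lesssim N^{-1/14}$.
\item If $\mu<N^{-4/7}$, then \eqref{sparse} with $m=N$ gives $\tv(P,Q)\le2N^{-1/7}$.
\end{itemize}
In each case the bound is $O(N^{-1/15})$.
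\end{proof}

\begin{remark}
If $\sigma$ is bounded away from zero, then \eqref{dense} with $m$ of order $(N/\log N)^{1/3}$ gives the better rate $(\log N/N)^{1/6}$. We do not know whether Theorem~\ref{full} holds with the rate $N^{-1/2}$.
\end{remark}

\end{document}
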